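\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rF}{\mathscr{F}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the limit theorem for random walks on $\Z^m$\\
with a two-sided membrane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bogdanskii, Pavlyukevich and Pilipenko found the diffusive limit of a simple
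random walk on $\Z^m$ perturbed on a periodic two-sided hyperplane. It is a skew
Brownian motion across the membrane and a Brownian motion with a local time drift
along it. We give a short proof of their theorem. The walk and its distance from
the membrane are compared with two ordinary random walks. Both differences are
asymptotically proportional to the running minimum of the second walk, which
L\'evy's theorem turns into a local time. Hence every limit point satisfies the
equations that define the claimed limit. The proof uses no Walsh Brownian motion,
no martingale problem and no time change.
\end{abstract}

\section{Introduction}

By Donsker's theorem, a particle that performs a simple random walk on $\Z^m$
looks on large scales like a Brownian motion. A membrane placed in its way can
change this picture. The particle meets a hyperplane about $\sqrt n$ times in $n$
steps, so a bias of order one at each meeting is still visible after diffusive
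scaling.

Bogdanskii, Pavlyukevich and Pilipenko \cite{BPP} described this effect for a
periodic membrane that may treat particles coming from the left and from the right
differently, and may shift them sideways. In the limit only two parameters
survive, an effective permeability and an effective slide. Their proof separates
the excursions of the walk according to type and assigns one ray to each type. It
derives a martingale characterization of Walsh's Brownian motion from that of
Barlow, Pitman and Yor \cite{BPY}, and verifies it by passing to the limit in the
martingales attached to the rays and in their brackets. The rays are then folded
back onto a line, and the tangential coordinates are handled by a further argument.

In this paper we prove the same theorem without separating the excursions, and for
all coordinates at once. Apart from basic facts on weak convergence, we use
Donsker's theorem, the strong law of large numbers for iid variables and for finite
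Markov chains, L\'evy's theorem on reflected Brownian motion, and the uniqueness
theorem of Harrison and Shepp \cite{HS}. The last of these is already needed to
define the limit. All four are used in \cite{BPP} as well.

In dimension one, convergence of perturbed walks to a skew Brownian motion goes
back to Harrison and Shepp \cite{HS}; see also Cherny, Shiryaev and Yor \cite{CSY},
Pilipenko and Pryhod'ko \cite{PPr}, Ngo and Peign\'e \cite{NP}, and the monograph
\cite{IMPS}. The martingale method was introduced by Iksanov and Pilipenko
\cite{IP} and carried further by Pavlyukevich and Pilipenko \cite{PP}. The recent
survey of Pilipenko \cite{P} takes another route for walks on the line and on star
graphs. It rests on the representation of Walsh's process by several reflected
Brownian motions run with interlocking clocks, due to Bayraktar, Zhang and Zhang
\cite{BZZ}. The papers \cite{IP,NP,PP,P} allow more general steps outside the
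membrane, whereas our argument takes advantage of the symmetric unit steps in the
model of \cite{BPP}.

Several of our ingredients are borrowed. Averaging over the chain of visits to the
membrane comes from \cite{IP,BPP}. The discrete Tanaka formula is classical.
Skorokhod's reflection and L\'evy's theorem are applied to the distance from the
membrane in \cite[Section 4]{BPP}. A local time equation for the limit is offered
as an informal guess in \cite[Section 3]{P}, and in continuous time the link
between Skorokhod's reflection and skew equations is studied by Ichiba and Karatzas
\cite{IK}. Our contribution is the observation that these ingredients lead directly
to the Harrison--Shepp equation, so that no other description of the limit is
required.

\medskip
\noindent\textbf{Notation.}
We write $\Rightarrow$ for weak convergence in the Skorokhod $J_1$ topology on
$[0,\infty)$. The first coordinate of a vector $z$ is $z^1$. For a sequence
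$V=(V(n))_{n\ge0}$ and for a real function or sequence $f$ we put
\[
V_n(t):=\frac{V([nt])}{\sqrt n},\qquad
\Lambda f(t):=\sup_{0\le s\le t}\max\{-f(s),0\}.
\]
The map $\Lambda$ commutes with this scaling and is Lipschitz in the uniform norm
on every interval $[0,T]$.

\section{Two-sided periodic membrane: the model and the theorem}\label{s:model}

Fix $m\ge2$ and let $\ex_1,\dots,\ex_m$ be the unit vectors of $\R^m$. Following
\cite{BPP}, we consider a Markov chain $\cZ$ on
\[
\{\dots,-2,-1,-0,+0,1,2,\dots\}\times\Z^{m-1}.
\]
The membrane $\cH=\{-0,+0\}\times\Z^{m-1}$ has two sides. Outside $\cH$ the chain
makes each of the steps $\pm\ex_1,\dots,\pm\ex_m$ with probability $1/(2m)$, and a
step from $(\pm1,y)$ towards the membrane ends at $(\pm0,y)$. From $\cH$ the chain
jumps at once into $\{-1,1\}\times\Z^{m-1}$. The initial state is fixed but
arbitrary. Identifying $-0$ and $+0$ with $0$, we obtain a process $Z=(X,Y)$ in
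$\Z\times\Z^{m-1}$.

Fix periods $k_2,\dots,k_m\ge1$ and let $U=\prod_{l=2}^m\{0,\dots,k_l-1\}$. The
\emph{type} of a point $(\pm0,y)\in\cH$ is $(\pm0,j)$, where $j\in U$ is the
residue of $y$ modulo the periods. We make two assumptions.

\medskip
\noindent\textbf{A}$_{\rm periodic}$. The law of the jump $Z(n+1)-Z(n)$ from a
point of $\cH$ depends only on the type $u$ of that point.

\smallskip
\noindent\textbf{A}$_c$. For each type $u$, the slide $Y(n+1)-Y(n)$ has a finite
mean $\alpha_u\in\R^{m-1}$.
\medskip

Let $\tau_0<\tau_1<\cdots$ be the times at which $X=0$. They are a.s.\ finite,
since away from zero $X$ is a lazy simple random walk. Let $\theta_i$ be the type
of $\cZ(\tau_i)$. By the strong Markov property and periodicity, $(\theta_i)$ is a
Markov chain on the finite set $\{-0,+0\}\times U$.

In \cite{BPP} this chain is taken to be irreducible, but we do not need that. From
$(\pm1,y)$ the walk can first hit $\cH$ at any point of the adjacent side, so every
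closed class contains $\{-0\}\times U$ or $\{+0\}\times U$. Either there is just
one closed class, or these two sets are both closed and the walk never changes
sides. In both cases exactly one closed class is accessible from the initial state.
Let $\pi$ be the stationary law carried by it. The \emph{effective permeability}
and the \emph{effective slide} are
\begin{equation}\label{e:gc}
\gamma:=\sum_{j\in U}\big(\pi_{(+0,j)}-\pi_{(-0,j)}\big)\in[-1,1],\qquad
c:=\sum_u\pi_u\alpha_u\in\R^{m-1}.
\end{equation}

Let $W=(W_X,W_Y)$ be a standard Brownian motion in $\R\times\R^{m-1}$. Define the
skew Brownian motion $X^\gamma$ and the process $Y^c$ by
\begin{equation}\label{e:limit}
X^\gamma(t)=W_X(t)+\gamma L(t),\qquad Y^c(t)=W_Y(t)+cL(t),\qquad t\ge0,
\end{equation}
where $L$ is the symmetric local time of $X^\gamma$ at zero. The first equation has
a unique strong solution, see Theorem \ref{t:HS} below.

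\begin{thm}[{\cite[Theorem 2.1]{BPP}}]\label{t:main}
Under \emph{\textbf{A}$_{\rm periodic}$} and \emph{\textbf{A}$_c$}, for every
initial state,
\[
(X_n,Y_n)\Rightarrow\frac1{\sqrt m}\,(X^\gamma,Y^c),\qquad n\to\infty.
\]
\end{thm}

\begin{rem}
We label a visit by the side on which the walk \emph{arrives}. In the arXiv version
of \cite{BPP}, so do the mean slides and the transition matrix of Example 2.2, but
the displayed definition of the embedded chain uses the side on which the walk
\emph{leaves}. Both labels give the same $\gamma$, because the side of one
departure is the side of the next arrival. For $c$ the arrival side must be used,
as the next example shows.
\end{rem}

\begin{exa}
Let $m=2$ and $k_2=2$. Suppose that even sites send the walk to the right and odd
sites send it to the left, with slide $2$ from points of type $(+0,1)$ and no slide
otherwise. Let $q\in(0,1)$ be the probability that $Y$ changes parity between two
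visits. Even and odd visits have frequency $1/2$ each, and a visit has type
$(+0,1)$ exactly when it is odd and follows an even one. Thus $\gamma=0$,
$\pi_{(+0,1)}=q/2$ and $c=q$. Labelling by departures would give $(+0,1)$ weight
zero and lead to the wrong value $c=0$.
\end{exa}

The idea of the proof is to look at $Z$ and $|X|$ together. At each visit to the
membrane, $Z$ receives a push with long-run average $(\gamma,c)$, and $|X|$
receives a push equal to $1$. The total push on $|X|$ is just what is needed to
keep a random walk non-negative, so it can be read off the running minimum of that
walk. Multiplying it by $(\gamma,c)$ gives the total push on $Z$.

Section \ref{s:skew} turns this description into a characterization of the limit.
Theorem \ref{t:main} is proved in Section \ref{s:proof}, and Section \ref{s:other}
records what the proof gives for other membranes.

\section{Skew Brownian motion and its characterization by reflection}\label{s:skew}

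If $V$ is a continuous semimartingale with $\langle V\rangle_t=t$, its symmetric
local time at zero is
\begin{equation}\label{e:lt}
L^V(t)=\lim_{\ve\downarrow0}\frac1{2\ve}\int_0^t\mathbf 1\big(|V(s)|\le\ve\big)\,\di s
\qquad\text{a.s.},
\end{equation}
see \cite[Chapter VI, \S1]{RY}. The right-hand side depends only on the path of
$|V|$. We recall two classical results.

\begin{thm}[L\'evy; {\cite[Theorem VI.2.3]{RY}}]\label{t:Levy}
If $B$ is a standard Brownian motion, then the process $(B+\Lambda B,\Lambda B)$
has the same law as $(|B|,L^B)$. In particular,
\[
\Lambda B(t)=\lim_{\ve\downarrow0}\frac1{2\ve}\int_0^t
\mathbf 1\big(B(s)+\Lambda B(s)\le\ve\big)\,\di s\qquad\text{a.s.}
\]
\end{thm}

\begin{thm}[Harrison and Shepp \cite{HS}]\label{t:HS}
Let $|\gamma|\le1$ and let $W_X$ be a standard Brownian motion with respect to some
filtration. The equation $V=W_X+\gamma L^V$ has exactly one continuous adapted
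solution, and this solution $X^\gamma$ is adapted to the filtration of $W_X$.
\end{thm}

\begin{cor}\label{c:char}
Let $W=(W_X,W_Y)$ and $B$ be standard Brownian motions in $\R^m$ and $\R$, defined
on one probability space. Suppose that
\begin{enumerate}
\item[a)] for each $s\ge0$, the process $W(s+\cdot)-W(s)$ is independent of
$(W(r),B(r))_{r\le s}$;
\item[b)] $|W_X+\gamma\Lambda B|=B+\Lambda B$ a.s.
\end{enumerate}
Then $W+(\gamma,c)\Lambda B$ coincides a.s.\ with the process $(X^\gamma,Y^c)$ in
\eqref{e:limit}.
\end{cor}

\begin{proof}
By a), $W_X$ is a Brownian motion in the (augmented) filtration of $(W,B)$. So
$V:=W_X+\gamma\Lambda B$ is a continuous semimartingale in that filtration, with
$\langle V\rangle_t=t$. By b), \eqref{e:lt} and Theorem \ref{t:Levy}, we have
$L^V=\Lambda B$, that is, $V=W_X+\gamma L^V$. Theorem \ref{t:HS} gives
$V=X^\gamma$. Hence $\Lambda B=L$ and $W_Y+c\Lambda B=Y^c$.
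\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We first replace the jumps from the membrane by ordinary steps. Let
$\zeta_0,\zeta_1,\dots$ be iid, uniform on $\{\pm\ex_1,\dots,\pm\ex_m\}$, and
independent of $\cZ$. Put
\[
\xi_{k+1}:=\begin{cases}Z(k+1)-Z(k),&\text{if }X(k)\ne0,\\
\zeta_i,&\text{if }k=\tau_i.\end{cases}
\]
In either case, given $\rF_k:=\sigma\big(\cZ(0),\dots,\cZ(k),\xi_1,\dots,\xi_k\big)$,
the step $\xi_{k+1}$ is uniform on $\{\pm\ex_1,\dots,\pm\ex_m\}$. With the
convention $\sgn 0=1$, define
\[
S(n):=Z(0)+\sum_{k<n}\xi_{k+1},\qquad
R(n):=|X(0)|+\sum_{k<n}\sgn(X(k))\,\xi^1_{k+1}.
\]
Then $S$ is a simple random walk in $\Z^m$. Since $\xi^1_{k+1}$ is symmetric and
independent of $\rF_k$, the increments of $R$ are also iid, with mean $0$ and
variance $1/m$. By Donsker's theorem,
\begin{equation}\label{e:donsker}
\text{each of $\sqrt m\,S_n$ and $\sqrt m\,R_n$ converges weakly to a standard
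Brownian motion.}
\end{equation}

\begin{prp}\label{p:approx}
Uniformly on bounded time intervals, in probability,
\[
|X_n|-R_n-\Lambda R_n\to0\qquad\text{and}\qquad
Z_n-S_n-(\gamma,c)\Lambda R_n\to0 .
\]
\end{prp}

The structure of the membrane enters the proof only through the following lemma.

\begin{lem}\label{l:lln}
The jumps $\eta_i:=Z(\tau_i+1)-Z(\tau_i)$ satisfy
\begin{equation}\label{e:lln}
\frac1k\sum_{i<k}\eta_i\to(\gamma,c)\qquad\text{a.s.},\quad k\to\infty.
\end{equation}
\end{lem}

\begin{proof}
By the ergodic theorem for finite chains, each type $u$ occurs in $(\theta_i)$ with
frequency $\pi_u$, and only finitely often if $\pi_u=0$. The coordinate $\eta_i^1$
is $+1$ or $-1$ according to the side of $\theta_{i+1}$, so its average tends to
$\gamma$. If $\pi_u>0$, then by the strong Markov property the slides made at the
successive visits of type $u$ are iid with mean $\alpha_u$. Applying the strong law
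of large numbers to each type, we see that the average slide tends to
$\sum_u\pi_u\alpha_u=c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:approx}]
Let $N(n):=\#\{i:\tau_i<n\}$. Outside the membrane, $Z$ has the same increments as
$S$, and $|X|$ has the same increments as $R$. At time $\tau_i$ their increments
are $\eta_i$ and $1$ instead of $\zeta_i$ and $\zeta_i^1$. Therefore
\begin{equation}\label{e:ident}
Z(n)-S(n)=\sum_{i<N(n)}(\eta_i-\zeta_i),\qquad
K(n):=|X(n)|-R(n)=\sum_{i<N(n)}(1-\zeta^1_i).
\end{equation}
The terms of the last sum lie in $\{0,1,2\}$. It follows that
\begin{equation}\label{e:K}
\Lambda R(n)\le K(n)\le\Lambda R(n)+2 .
\end{equation}
Indeed, $K(n)\ge0$ and $-R(k)\le K(k)\le K(n)$ for $k\le n$, which gives the lower
bound. The upper bound is trivial if $N(n)=0$. Otherwise, if $\tau$ is the last
zero of $X$ before $n$, then $K(n)\le K(\tau)+2=-R(\tau)+2$. The first assertion of
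the proposition follows from \eqref{e:K}.

Almost surely $N(n)\to\infty$ and $k^{-1}\sum_{i<k}\zeta_i\to0$. Hence
\eqref{e:lln}, \eqref{e:ident} and \eqref{e:K} give
\[
\frac{Z(n)-S(n)}{N(n)}\to(\gamma,c),\qquad\frac{\Lambda R(n)}{N(n)}\to1
\qquad\text{a.s.}
\]
So for every $\ve>0$ there is an a.s.\ finite random variable $C_\ve$ such that
\[
\big|Z(n)-S(n)-(\gamma,c)\Lambda R(n)\big|\le C_\ve+\ve\,\Lambda R(n)
\qquad\text{for all }n\ge0.
\]
Thus $|Z_n-S_n-(\gamma,c)\Lambda R_n|\le C_\ve/\sqrt n+\ve\,\Lambda R_n(T)$ on
$[0,T]$. The variables $\Lambda R_n(T)$ are tight by \eqref{e:donsker}, and $\ve$
is arbitrary. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{e:donsker} the pairs $(S_n,R_n)$ are tight. So every subsequence has a
further subsequence along which $\sqrt m\,(S_n,R_n)\Rightarrow(W,B)$, where $W$ and
$B$ are standard Brownian motions in $\R^m$ and $\R$. The limits being continuous,
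Proposition \ref{p:approx} and the continuous mapping theorem yield, along this
subsequence,
\[
\sqrt m\,\big(Z_n,\,|X_n|\big)\Rightarrow
\big(W+(\gamma,c)\Lambda B,\ B+\Lambda B\big).
\]
On the left, the last coordinate is the absolute value of the first. The same is
then true on the right, and this is condition b) of Corollary \ref{c:char}. Next,
$S_n(s+\cdot)-S_n(s)$ is independent of $\rF_{[ns]}$, and hence of
$(S_n(r),R_n(r))_{r\le s}$. Independence is preserved by convergence of
finite-dimensional distributions, so condition a) holds too. By Corollary
\ref{c:char}, the limit of $\sqrt m\,Z_n$ is $(X^\gamma,Y^c)$. Its law does not
depend on the subsequence, so the whole sequence converges.
\end{proof}

\section{Other membranes with ergodic properties}\label{s:other}

Periodicity and the Markov property on the membrane were needed only to define
$(\gamma,c)$ and to prove Lemma \ref{l:lln}. With $Z$ in place of $\cZ$, the rest
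of Section \ref{s:proof} therefore proves the following statement.

\begin{thm}
Let $Z=(X,Y)$ be a process in $\Z\times\Z^{m-1}$ with a fixed initial value.
Suppose that, given the past, it makes a simple random walk step when $X(n)\ne0$,
and that $|X(n+1)|=1$ when $X(n)=0$. If \eqref{e:lln} holds with a non-random limit
$(\gamma,c)$, then $(X_n,Y_n)\Rightarrow(X^\gamma,Y^c)/\sqrt m$.
\end{thm}

For example, this reduces the limit theorem for one-sided ergodic membranes in
\cite[Section 5]{BPP} to the law of large numbers for the exit directions. That law
is established there, and we do not reprove it.

\end{document}
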